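\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\mG}{\mathrm{G}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mJ}{\mathrm{J}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mP}{\mathrm{P}}
\newcommand{\mQ}{\mathrm{Q}}
\newcommand{\mR}{\mathrm{R}}
\newcommand{\mS}{\mathrm{S}}
\newcommand{\mT}{\mathrm{T}}
\newcommand{\mV}{\mathrm{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mbH}{\mathbb{H}}
\newcommand{\mbX}{\mathbb{X}}
\newcommand{\mbU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bp}{\boldsymbol{p}}
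\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\dir}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dom}{\mathrm{dom}}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newenvironment{pf}{\noindent\textbf{Proof:}\par}{\hfill$\Box$\par\medskip}

\title{\textbf{Sharp stability estimates for the}\\
\textbf{non-local optimized Schwarz method}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the skeleton operator of the non-local optimized Schwarz method of [Claeys, 2023] for the Helmholtz equation in a bounded cavity. We first find the best lower bounds for its inf-sup and coercivity constants in terms of the inf-sup constant and the continuity modulus of the primary problem. For constant coefficients in a polyhedron, with Dirichlet, Neumann, mixed or Robin conditions, we then improve these two bounds by the factors $\sqrt{kH}$ and $kH$, where $k$ is the wave number and $H$ the scale of the partition. For the Robin problem in a cube divided into cubes of side $H$, the inf-sup constant is of exact order $\min(k^{-1/2},H)$ and, in three dimensions, the coercivity constant is of exact order $\min(k^{-1},H^{2})$.
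\end{abstract}

\section*{Introduction}

Optimized Schwarz methods, which go back to Després \cite{Despres}, solve a time-harmonic wave problem by exchanging Robin traces between non-overlapping subdomains. They lead to an equation for an operator $\Id+\Pi\mS$ on the skeleton of the partition, where $\mS$ gathers the local solves and $\Pi$ performs the exchange. Geometric convergence was obtained in \cite{CGJ} in the absence of cross-points. Claeys \cite{C21} removed this restriction by making $\Pi$ non-local; see \cite{CP,Cnonself,Pechstein} for the discrete theory. The speed of iterative solvers is then governed by the inf-sup constant $\beta$ and the coercivity constant $\nu$ of $\Id+\Pi\mS$.

Cavities with physical boundary conditions were treated in \cite{C23}, which we quote from its arXiv version. Its main result (Theorem 9.2 and Corollary 9.3) states that
\begin{equation}\label{Old}
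\beta\geq \alpha/(1+M),\qquad \nu\geq \beta^{2}/2,
\end{equation}
where $\alpha$ is the inf-sup constant of the primary problem and $M$ the continuity modulus of its subdomain-wise form. For the Robin problem in a convex polyhedron this gives $\beta\gtrsim k^{-1}$ and $\nu\gtrsim k^{-2}$. The later estimates known to us have the same order in $\alpha$. For the impedance used here, and in closely related settings, they read $\beta\geq\alpha/(1+4M^{2})$ in \cite[Thm.8.1]{BBCM} and $\beta\geq\sqrt2\,\alpha/(1+4M^{2})$ in \cite[\S4]{C26}.

\medskip\noindent
We improve \eqref{Old} in two directions. First, under the hypotheses of \cite{C23}, Theorem \ref{General} gives
\[
\beta\geq\frac{2}{1+\lambda},\qquad \nu\geq\frac{2}{1+\lambda^{2}},\qquad\text{where }\ \lambda+\frac1\lambda=\frac{1+M^{2}}{\alpha},\quad\lambda\geq1,
\]
and each bound is attained for all $0<\alpha<M$. This also shows that the factor $1+M$ in \eqref{Old} has to be quadratic for large $M$.

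Any further gain must therefore use the geometry. Our main result, Theorem \ref{Main}, concerns constant coefficients in a Lipschitz polyhedron of any dimension, convex or not, with Dirichlet, Neumann, mixed or Robin conditions. For piecewise smooth partitions of scale $H\in[1/k,1]$, cross-points included, it gives
\begin{equation}\label{New}
\beta\gtrsim \sqrt{kH}\;\alpha,\qquad \nu\gtrsim kH\,\alpha^{2}.
\end{equation}
For grid partitions, $\sqrt{kH}$ can be replaced by $\min(\sqrt k,kH)$. In the Robin case, Theorem \ref{RobinThm} gives $\nu\gtrsim H/k$ without assuming that the cavity is polyhedral or convex. In the example of \cite{C23}, with a fixed piecewise smooth partition, we thus get $\beta\gtrsim k^{-1/2}$ and $\nu\gtrsim k^{-1}$. Theorem \ref{Sharp} shows that both exponents are optimal, and finds the exact dependence on $H$ in a cube.

The gain comes from the fact that a wave cannot concentrate all its energy near a hypersurface. Away from boundaries this is the $k^{1/4}$ restriction estimate of Burq, Gérard and Tzvetkov \cite{BGT} and Hu \cite{Hu}, applied to layer potentials in \cite{GS,HT}. On a curved boundary only Tataru's bound $k^{1/3}$ holds in general \cite{Tataru}. For planar domains with corners see \cite{BFM,CT}. To reach the boundary of a polyhedron, we extend its quasimodes to the whole space. This step borrows the idea of gluing free-space estimates by means of a local energy bound, as in \cite{BGText}.

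Two questions remain open. We do not know whether the bound for grids holds for all piecewise smooth partitions of scale $H$. In two dimensions, and for general partitions in three dimensions, our upper and lower bounds for $\nu$ differ by a factor $\log k$.

\medskip\noindent
Section \ref{S1} recalls the formulation and Section \ref{S2} proves the general estimate. Section \ref{S3} reduces the problem to a resolvent bound near the skeleton. The next two sections study quasimodes and their concentration. Section \ref{S6} proves \eqref{New}, and Section \ref{S7} deals with optimality.

\section{Skeleton formulation}\label{S1}

Let $\Omega\subset\RR^{d}$, $d\geq2$, be a bounded Lipschitz domain with boundary $\Gamma$. It is partitioned into Lipschitz open sets $\Omega_1,\dots,\Omega_\mJ$, and $\Sigma:=\bigcup_j\partial\Omega_j$ is the skeleton. Duality pairings are bilinear. For a parameter $k>0$ (written $1/\gamma$ in \cite{C23}) we set
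\[
\|v\|_{\mH^1(\omega)}^{2}:=\|\nabla v\|_{\mL^2(\omega)}^{2}+k^{2}\|v\|_{\mL^2(\omega)}^{2}.
\]
Let $\mT_\omega$ be the Dirichlet-to-Neumann map of $-\Delta+k^{2}$ in $\omega$. Then $\|w\|_{\mT_\omega}:=\langle\mT_\omega w,\overline w\rangle^{1/2}$ is the least $\mH^1(\omega)$ norm of a function with trace $w$. Put $\mT_\Gamma:=\mT_{\RR^d\setminus\overline\Omega}$ and $\mT:=\mathrm{diag}(\mT_\Gamma,\mT_{\Omega_1},\dots,\mT_{\Omega_\mJ})$, and define
\[
\begin{aligned}
\mbH(\Omega)&:=\mH^{1/2}(\Gamma)\times\mH^{-1/2}(\Gamma)\times\textstyle\prod_j\mH^1(\Omega_j),\\
\mbH(\Sigma)&:=\mH^{1/2}(\Gamma)\times\textstyle\prod_j\mH^{1/2}(\partial\Omega_j).
\end{aligned}
\]
The space $\mbH(\Sigma)$ and its dual carry the norms $\|\cdot\|_\mT$ and $\|\cdot\|_{\mT^{-1}}$. For $\bu=(u_0,p,u_1,\dots,u_\mJ)\in\mbH(\Omega)$ we set
\[
\|\bu\|^{2}:=\|u_0\|_{\mT_\Gamma}^{2}+\|p\|_{\mT_\Gamma^{-1}}^{2}+\textstyle\sum_j\|u_j\|_{\mH^1(\Omega_j)}^{2},\qquad
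\mB\bu:=(u_0,u_1|_{\partial\Omega_1},\dots,u_\mJ|_{\partial\Omega_\mJ}).
\]
Thus $\mB$ is an isometry from $(\ker\mB)^\perp$ onto $\mbH(\Sigma)$. The closed subspace $\mbX\subset\mbH(\Omega)$ consists of the tuples
\[
\mR(u,p):=(u|_\Gamma,p,u|_{\Omega_1},\dots,u|_{\Omega_\mJ}),\qquad u\in\mH^1(\Omega),\ p\in\mH^{-1/2}(\Gamma).
\]
It contains $\ker\mB$.

The wave problem is described by $\mA=\mathrm{diag}(\mA_\Gamma,\mA_{\Omega_1},\dots,\mA_{\Omega_\mJ}):\mbH(\Omega)\to\mbH(\Omega)^*$. Here $\langle\mA_{\Omega_j}u,v\rangle=\int_{\Omega_j}\mu^{-1}\nabla u\cdot\nabla v-\kappa^2uv$, and $\mA_\Gamma$ acts on $(u_0,p)$ and encodes the boundary condition. The primary operator is $\mR^*\mA\mR$. Hypotheses (A1)--(A4) of \cite{C23} imply the following, which we assume throughout:
\begin{equation}\label{Hyp}\tag{H1}
\Im m\langle\mA\bu,\overline\bu\rangle\leq0\quad\forall\bu\in\mbH(\Omega),\qquad \mA-i\mB^*\mT\mB\ \text{ is an isomorphism.}
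\end{equation}
Let $\mQ$ be the $\mT^{-1}$-orthogonal projector onto $\mT\mB(\mbX)$. The exchange and scattering operators are
\[
\Pi:=2\mQ-\Id,\qquad \mS:=\Id+2i\mT\mB(\mA-i\mB^*\mT\mB)^{-1}\mB^*.
\]
The constants of interest are $M:=\|\mA\|$ and
\[
\alpha:=\inf_{\bu\in\mbX}\frac{\|\mA\bu\|_{\mbX^*}}{\|\bu\|},\quad
\beta:=\inf_{\bq}\frac{\|(\Id+\Pi\mS)\bq\|_{\mT^{-1}}}{\|\bq\|_{\mT^{-1}}},\quad
\nu:=\inf_{\bq}\frac{\Re e\langle(\Id+\Pi\mS)\bq,\mT^{-1}\overline\bq\rangle}{\|\bq\|_{\mT^{-1}}^{2}}.
\]
All infima are over non-zero elements. Our norms are those for which $\mR$ and the minimal lifting are isometries, as the proofs of \cite[\S9]{C23} require. For $k\geq1$ they are equivalent to the norms defined there, with constants depending only on $\Omega$.

The next lemma recasts the computations of \cite[\S7, \S9]{C23}. Let $\mbU$ be the space of local solutions, that is, of those $\bu$ for which $\mA\bu$ vanishes on $\ker\mB$. For $\bu\in\mbU$ put
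\[
\begin{gathered}
\cJ(\bu)^{2}:=\|\mA\bu\|_{\mbX^*}^{2}+\dist(\bu,\mbX)^{2},\qquad \cD(\bu):=-\Im m\langle\mA\bu,\overline\bu\rangle,\\
\cN(\bu)^{2}:=\|\mA\bu\|^{2}+\|\mB\bu\|_\mT^{2}+2\cD(\bu).
\end{gathered}
\]

\begin{lem}\label{Quot}
We have
\[
\beta=\inf_{\bu\in\mbU}\frac{2\cJ(\bu)}{\cN(\bu)},\qquad
\nu=\inf_{\bu\in\mbU}\frac{2\cJ(\bu)^{2}+2\cD(\bu)}{\cN(\bu)^{2}}\geq\frac{\beta^2}{2}.
\]
Moreover $\cN(\bu)\leq\|\mA\bu\|+\|\mB\bu\|_\mT$.
\end{lem}
\begin{pf}
For $\bu\in\mbU$ there is a unique $\bp$ with $\mA\bu=\mB^*\bp$, and $\|\bp\|_{\mT^{-1}}=\|\mA\bu\|$. By \eqref{Hyp}, the map $\bu\mapsto\bq:=\bp-i\mT\mB\bu$ is a bijection onto $\mbH(\Sigma)^*$, and $\mS\bq=\bp+i\mT\mB\bu$. Expanding the squares gives $\|\bq\|_{\mT^{-1}}^2=\cN^2$ and $\|\Pi\mS\bq\|^2_{\mT^{-1}}=\cN^2-4\cD$. Next,
\[
(\Id+\Pi\mS)\bq=2\mQ\bp-2i(\Id-\mQ)\mT\mB\bu .
\]
The two terms are orthogonal, with norms $2\|\mA\bu\|_{\mbX^*}$ and $2\,\dist(\bu,\mbX)$. This proves the formula for $\beta$. The formula for $\nu$ follows by expanding $\|(\Id+\Pi\mS)\bq-\bq\|^2_{\mT^{-1}}=\cN^2-4\cD$. Finally $\cD\leq\|\bp\|_{\mT^{-1}}\|\mB\bu\|_\mT$.
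\end{pf}

\section{Optimal general estimate}\label{S2}

\begin{thm}\label{General}
Assume \eqref{Hyp} and $\alpha>0$. Define $\lambda\geq1$ by $\lambda+1/\lambda=(1+M^2)/\alpha$. Then
\[
\beta\geq\frac{2}{1+\lambda}\geq\frac{2\alpha}{1+\alpha+M^{2}},\qquad
\nu\geq\frac{2}{1+\lambda^{2}}\geq\frac{2\alpha^2}{(1+M^2)^2}.
\]
For all $0<\alpha<M$, each of the values $\beta=2/(1+\lambda)$ and $\nu=2/(1+\lambda^2)$ is attained by a problem satisfying (A1)--(A4) of \cite{C23}.
\end{thm}
\begin{pf}
Define $\cA$ on $\mbH(\Omega)$ by $(\cA\bu,\bv)=\langle\mA\bu,\overline\bv\rangle$, where $(\cdot,\cdot)$ is the scalar product. In this proof, stars denote Hilbert adjoints. The compression $\cA_0$ of $\cA$ to $\mbX$ is bounded below by $\alpha$. Its imaginary part is semidefinite, so $\cA_0^*z=0$ implies $(\cA_0-\cA_0^*)z=0$ and then $z=0$. Hence $\cA_0$ is invertible.

Write $\bu=x+y$ and $\cA\bu=f+h$ with $x,f\in\mbX$ and $y,h\in\mbX^\perp$, so that $\cJ^2=\|f\|^2+\|y\|^2$. Put $b:=(M^2-\alpha^2)^{1/2}$ and $z:=(\cA_0^*)^{-1}x$. Then $\|z\|\leq\|x\|/\alpha$, and $\cA^*z=x+e$ with $e\in\mbX^\perp$ and $\|e\|\leq b\|x\|/\alpha$. From $\|x\|^2=(f,z)-(y,e)$ we get
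\[
\alpha\|x\|\leq\|f\|+b\|y\|.
\]
Inserting this in $\|f\|^2+\|h\|^2\leq M^2(\|x\|^2+\|y\|^2)$ gives
\[
\alpha\|h\|\leq b\|f\|+M^2\|y\|.
\]
The matrix $K:=\alpha^{-1}\left(\begin{smallmatrix}1&b\\ b&M^2\end{smallmatrix}\right)$ has eigenvalues $\lambda^{\pm1}$, so $\|x\|^2+\|h\|^2\leq\lambda^2\cJ^2$. Therefore
\[
\cD\leq|(f,x)+(h,y)|\leq\lambda\cJ^2,\qquad \cN^2\leq(1+\lambda^2)\cJ^2+2\cD\leq(1+\lambda)^2\cJ^2 .
\]
Lemma \ref{Quot} now gives the lower bounds.

For the equality cases let $\Omega$ be a ball, with any partition. Let $Y_n$ be a spherical harmonic of degree $n$, and let $t_n^+,t_n^-$ be the corresponding eigenvalues of $\mT_\Gamma,\mT_\Omega$. Let $U_n$ solve $-\Delta U_n+k^2U_n=0$ in $\Omega$ with trace $Y_n$. Let $\mathbb W_n\subset(\ker\mB)^\perp$ be the plane spanned by $(Y_n,0,0,\dots,0)$ and $\mR(U_n,0)$. It has an orthonormal basis consisting of one vector of $\mbX$ and one of $\mbX^\perp$. In this basis, the reflection that changes the sign of $u_0$ has the matrix
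\[
\begin{pmatrix}-s_n&\sqrt{1-s_n^2}\\ \sqrt{1-s_n^2}&s_n\end{pmatrix},\qquad s_n:=\frac{t_n^+-t_n^-}{t_n^++t_n^-}.
\]
We have $s_n\to0$ as $n\to\infty$. Also $s_0$ tends to $1$ as the radius tends to $0$, and to $0$ as the radius tends to $\infty$. Below, $x,y,f,h$ are coordinates in this basis.

Choose the radius so that $Ms_0=\alpha$. Let $\cA=M\,\Id$, except that $\cA=-M\,\Id$ on the constant component of $u_0$. Thus $\mu=1/M$ and $\kappa^2=-Mk^2$. The primary inf-sup constant is $\alpha$. On $\mathbb W_0\subset\mbU$ we have $\cD=0$ and $(x,h)=K(-f,y)$. The top eigenvector of $K$ gives $\cN^2=(1+\lambda^2)\cJ^2$, so $\nu=2/(1+\lambda^2)$.

Next let $\cA$ multiply the volume components by $b-i\alpha$ and the boundary components by $-b-i\alpha$. Thus $\mu=(b+i\alpha)/M^2$ and $\kappa^2=(i\alpha-b)k^2$. Since $s_n\to0$, the primary inf-sup constant is again $\alpha$. The matrix of $\cA$ on $\mathbb W_n\subset\mbU$ tends to $\left(\begin{smallmatrix}-i\alpha&b\\ b&-i\alpha\end{smallmatrix}\right)$, for which $(x,h)=iK(f,-y)$. The top eigenvector now gives $\cD=\lambda\cJ^2$ and $\cN=(1+\lambda)\cJ$, so $\beta=2/(1+\lambda)$.

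In both cases $\cA$ is dissipative and commutes with the projector onto $\ker\mB$. Both $\cA_0$ and $\mA-i\mB^*\mT\mB$ are invertible, and (A1)--(A4) hold.
\end{pf}

In the first example take $\alpha=M/2$, which fixes the ball, and let $M\to\infty$. Then $\beta=O(1/M)$ while $\alpha/(1+M)\to1/2$. So the first inequality of \eqref{Old} cannot hold as printed for large $M$. This does not affect \cite[Ex.9.4]{C23}, where $M$ is bounded.

\section{Localization near the skeleton}\label{S3}

From now on we assume
\begin{equation}\label{Const}\tag{H2}
\mu=1,\quad\kappa=k\geq1,\quad
\mA_\Gamma(u_0,p)=\big(\Theta p-i\eta u_0,\ \Theta^*u_0+\mT_\Gamma^{-1}(\Id-\Theta)p\big).
\end{equation}
Here $\Gamma_\dir\subset\Gamma$ is the Dirichlet part, $\mV:=\{v\in\mH^1(\Omega),\ v=0\text{ on }\Gamma_\dir\}$, and $\Theta$ is the $\mT_\Gamma^{-1}$-orthogonal projector onto the functionals that annihilate the traces of $\mV$. Either $\eta=0$ (Dirichlet, Neumann or mixed conditions), or $\eta=k$ and $\Gamma_\dir=\emptyset$ (Robin condition). These are the four types of condition of \cite[\S3]{C23}, and they satisfy \eqref{Hyp} by \cite[\S5]{C23}. We have $\cD(\bu)=\eta\|u_0\|^2_{\mL^2(\Gamma)}$.

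Unless stated otherwise, the constants in $\lesssim$ depend only on $\Omega$ and $\Gamma_\dir$. The usual trace and extension theorems give
\[
k^{1/2}\|w\|_{\mL^2(\Gamma)}\lesssim\|w\|_{\mT_\Gamma}\asymp\|w\|_{\mT_\Omega},
\]
so $M\lesssim1$. For scalar functions, and for operators acting on them, $\|\cdot\|$ refers to $\mL^2$. Put
\[
a(u,v):=\int_\Omega(\nabla u\cdot\nabla v-k^2uv)-i\eta\int_\Gamma uv .
\]
If $\alpha>0$, the primary problem with source $f\in\mL^2(\Omega)$ defines $\mG f\in\mV$ such that $a(\mG f,v)=\int_\Omega fv$ for all $v\in\mV$. The operator $\mG$ equals its transpose, and
\begin{equation}\label{Gbound}
k^{-1}\lesssim\|\mG\|\leq(\alpha k^2)^{-1}.
\end{equation}
The lower bound is seen on $\phi(x)e^{ikx_1}$ with a fixed $\phi\in C_c^\infty(\Omega)$.

Let $\Sigma_r:=\{x\in\RR^d,\ \dist(x,\Sigma)<r/k\}$. We write $\one_r$ for multiplication by the indicator of $\Omega\cap\Sigma_r$, and $\|\cdot\|_{1,r}$ for the norm of $\mH^1(\Omega\cap\Sigma_r)$. Let $\chi_r$ be a cutoff equal to $1$ on $\Sigma_r$ and $0$ outside $\Sigma_{r+1}$, with $|\nabla\chi_r|\leq k$. Suppose that $z\in\mV$ satisfies $a(z,v)=F(v)+\int gv$ on $\mV$, with $|F(v)|\leq C_F\|v\|_{1,r}$. Taking $v=\chi_r^2\overline z$ and real parts yields the Caccioppoli inequality
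\begin{equation}\label{Cacc}
\|z\|_{1,r}\lesssim C_F+k\|\one_{r+1}z\|+k^{-1}\|g\|.
\end{equation}
It also holds with $\mH^1_0(\Omega)$ in place of $\mV$, and with $k^2+ik$ in place of $k^2$ in the equation.

\begin{lem}\label{Loc}
For every $\bu\in\mbU$ there is $w\in\mV$ such that
\[
\begin{gathered}
|a(w,v)|\lesssim\cJ(\bu)\|v\|_{1,2}\quad\forall v\in\mV,\\
\cN(\bu)\lesssim\cJ(\bu)+k\|\one_3w\|,\qquad \eta\|w\|^2_{\mL^2(\Gamma)}\lesssim\cD(\bu)+\cJ(\bu)^2.
\end{gathered}
\]
\end{lem}
\begin{pf}
Let $\chi_1$ act on $\mbH(\Omega)$ by multiplying the volume components only. Since $\bv-\chi_1\bv\in\ker\mB$, we have $\langle\mA\bu,\bv\rangle=\langle\mA\bu,\chi_1\bv\rangle$.

Write $\bu=\mR(u',p')+\by'$ with $\|\by'\|\leq\cJ$. Testing $\mA\bu$ with $\mR(0,q)$ shows that $\Theta^*(u'|_\Gamma)+\mT_\Gamma^{-1}(\Id-\Theta)p'$ has $\mT_\Gamma$-norm $O(\cJ)$. Its two terms are $\mT_\Gamma$-orthogonal, so each is $O(\cJ)$. Subtract a minimal lifting of $\Theta^*(u'|_\Gamma)$ from $u'$, and replace $p'$ by $p:=\Theta p'$. We obtain $\bu=\mR(u'',p)+\by$ with $u''\in\mV$ and $\|\by\|\lesssim\cJ$. Absorbing $\by-\chi_1\by$ into $u''$ gives
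\[
\bu=\mR(w,p)+\chi_1\by,\qquad w\in\mV .
\]
The last estimate of the lemma follows at once. For every $v\in\mH^1(\Omega)$,
\[
a(w,v)+\langle p,v|_\Gamma\rangle=\langle\mA\bu,\mR(\chi_1v,0)\rangle-\langle\mA\chi_1\by,\mR(v,0)\rangle=O(\cJ\|v\|_{1,2}).
\]
Taking $v\in\mV$ gives the first estimate. Taking for $v$ the product of $\chi_1$ and a minimal lifting gives $\|p\|_{\mT_\Gamma^{-1}}\lesssim\cJ+\|w\|_{1,2}$. Both $\mA\bu$ and $\mB\bu$ are controlled by the boundary components of $\bu$ and its $\mH^1$ norms in $\Sigma_2$. Hence $\cN\lesssim\cJ+\|w\|_{1,2}$, and \eqref{Cacc} concludes.
\end{pf}

\begin{cor}\label{Cut}
If $\alpha>0$, then $\beta^{-1}\lesssim1+k^2\|\one_3\mG\one_3\|$.
\end{cor}
\begin{pf}
Let $w$ be as above, $g=\one_3g$ and $z:=\mG g$. By Lemma \ref{Loc} and \eqref{Cacc},
\[
\Big|\int wg\Big|=|a(w,z)|\lesssim\cJ\,\big(k\|\one_3\mG\one_3\|+k^{-1}\big)\|g\|.
\]
This bounds $\|\one_3w\|$, hence $\cN/\cJ$.
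\end{pf}

\section{Extension of quasimodes}\label{S4}

Fix $s:=3/4$; any value in $(1/2,1)$ would do. For $E\in\RR$, $\eps>0$ and $U\in\mL^2(\RR^m)$, put
\[
\|U\|_{E,\eps}^2:=\int_{\RR^m}\Big(1+\frac{\big||\xi|^2-E\big|}{\eps}\Big)^{s}|\widehat U(\xi)|^2\,d\xi ,
\]
with the unitary Fourier transform. For $u$ defined on an open set $O$, let $\|u\|_{E,\eps;O}$ be the infimum of $\|U\|_{E,\eps}$ over its extensions. Given $O_\dir\subset\partial O$, let $\cL$ be the self-adjoint realization of $-\Delta$ whose form domain consists of the $\mH^1$ functions vanishing on $O_\dir$. For $u\in\dom(\cL)$ put
\[
\cQ_{E,\eps}(u):=\|u\|+\eps^{-1}\|(\cL-E)u\|.
\]
Integration by parts gives
\begin{equation}\label{Grad}
\|\nabla u\|^2-E\|u\|^2\leq\eps\,\cQ_{E,\eps}(u)^2 .
\end{equation}

We use two properties of cutoffs. Let $\eps\leq1$, and let $\theta$ be smooth with $|\partial^\gamma\theta|\lesssim\eps^{|\gamma|}$ for $|\gamma|\leq2$. If $\partial_n\theta=0$ on $\partial O$, then $\theta u\in\dom(\cL)$ and
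\begin{equation}\label{Comm}
(\cL-1)(\theta u)=\theta(\cL-1)u-2\nabla\theta\cdot\nabla u-u\Delta\theta,\qquad \cQ_{1,\eps}(\theta u)\lesssim\cQ_{1,\eps}(u).
\end{equation}
For $O=\RR^m$ this is the case $s=2$ of the estimate
\begin{equation}\label{Mult}
\|\theta U\|_{1,\eps}\lesssim\|U\|_{1,\eps}.
\end{equation}
The case $s=0$ is obvious, so \eqref{Mult} follows by interpolation.

A set is \emph{polyhedral} if it is a finite Boolean combination of half-spaces. A \emph{model cone} is a pair of polyhedral cones $O\subset\RR^m$ and $O_\dir\subset\partial O$, where $O$ is open and $O+K\subset O$ for some non-empty open convex cone $K$. Thus $O$ is either $\RR^m$ or a Lipschitz epigraph. Near any point, a Lipschitz polyhedron with a polyhedral Dirichlet part coincides with a translated model cone. In a conic neighbourhood of a unit vector $\omega\in\overline O$, a model cone coincides with a product $O'\times\RR\omega$, where $O'$ is a model cone in $\RR^{m-1}$. Constants in this section may depend on the cone.

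We start with a local energy bound of Morawetz type.

\begin{lem}\label{Mora}
In a model cone, for $u\in\dom(\cL)$, $0<\eps\leq1$ and $r\geq1$,
\[
e(r):=\int_{O\cap B_r}|\nabla u|^2+|u|^2\ \lesssim\ r\eps\,\cQ_{1,\eps}(u)^2 .
\]
\end{lem}
\begin{pf}
We first check that $x\cdot\nabla u$ is locally in the form domain. Radial cutoffs preserve $\dom(\cL)$, so for this purpose $u$ may have bounded support. Put $u_t(x):=u(e^tx)$. For $\varphi$ in the form domain,
\[
\int\nabla(u_t-u)\cdot\nabla\varphi=\int(\cL u)\big(e^{(2-m)t}\varphi_{-t}-\varphi\big)=O\big(t(\|\varphi\|+\|\nabla\varphi\|)\big).
\]
Also $\|u_t-u\|=O(t)$. Taking $\varphi=\overline{u_t-u}$ shows that $(u_t-u)/t$ is bounded in the form domain, which proves the claim.

Let $f:=(\cL-1)u$, $c:=(m-1)/2$ and $Zu:=x\cdot\nabla u+cu$. Test the equation with $\rho(|x|)\overline{Zu}$, where $\rho$ is Lipschitz with compact support. Take real parts and integrate by parts along rays, using $2\Re e\,\nabla u\cdot\nabla(x\cdot\nabla\overline u)=(2+x\cdot\nabla)|\nabla u|^2$. Letting $\rho$ tend to the indicator of $[0,r]$ gives, for almost every $r$,
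\[
e(r)=2\Re e\int_{O\cap B_r}f\,\overline{Zu}+\int_{O\cap\partial B_r}\Big[r\big(2|\partial_ru|^2-|\nabla u|^2+|u|^2\big)+2c\,\Re e(\overline u\,\partial_ru)\Big].
\]
Hence $e\leq2(r+c)\|f\|e^{1/2}+(r+c)e'$. So $h:=(e/(r+c))^{1/2}$ satisfies $h'\geq-\|f\|(r+c)^{-1/2}$ wherever it is positive. By \eqref{Grad}, $e(\infty)\lesssim\cQ_{1,\eps}(u)^2$, which settles the case $r\geq1/\eps$. For smaller $r$,
\[
h(r)\leq h(1/\eps)+2(1/\eps+c)^{1/2}\|f\|\lesssim\eps^{1/2}\cQ_{1,\eps}(u).
\]
\end{pf}

\begin{prop}\label{Cone}
In a model cone, $\|u\|_{E,\eps;O}\lesssim\cQ_{E,\eps}(u)$ for all $E\in\RR$, $\eps>0$ and $u\in\dom(\cL)$.
\end{prop}
\begin{pf}
The estimate is clear for $O=\RR^m$, in particular for $m=0$. We argue by induction on $m$.

\emph{Step 1: products.} Let $O=O'\times\RR$, with a Dirichlet part of the same form. Take the Fourier transform in the last variable, with dual variable $\zeta$. This replaces $E$ by $E-\zeta^2$ on both sides of the estimate. When $E-\zeta^2\in[n\eps,(n+1)\eps)$, $n\in\mathbb Z$, extend $\widehat u(\cdot,\zeta)$ from $O'$ by the linear extension operator that minimizes $\|\cdot\|_{n\eps,\eps}$. The weights for $n\eps$ and $E-\zeta^2$ agree within a factor $2$. The induction hypothesis and Plancherel's theorem give the estimate in $O$.

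\emph{Step 2: the case $E\leq\eps$.} Here \eqref{Grad} gives $\|\nabla u\|^2+|E|\|u\|^2\lesssim\eps\cQ_{E,\eps}(u)^2$. Reflection across the Lipschitz graph $\partial O$ yields an extension with $\|U\|\lesssim\|u\|$ and $\|\nabla U\|\lesssim\|\nabla u\|$. This suffices because $s\leq1$. In the remaining case, a dilation allows us to assume $E=1$ and $\eps<1$.

\emph{Step 3: functions vanishing near the apex.} Let $0<\delta\leq1$, and let $v\in\dom(\cL)$ vanish in $B_{1/\delta}$. We claim that
\begin{equation}\label{Away}
\|v\|_{1,\delta;O}\lesssim\cQ_{1,\delta}(v).
\end{equation}
By compactness there are finitely many unit vectors $\omega_i$, and smooth functions $\theta_i,\tilde\theta_i$ homogeneous of degree $0$, with these properties:
\begin{itemize}
\item $\sum_i\theta_i=1$ on $\overline O\setminus\{0\}$, and $\theta_i\tilde\theta_i=\theta_i$;
\item $\tilde\theta_i$ depends only on the angle between $x$ and $\omega_i$;
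\item near the support of $\tilde\theta_i$, the cone coincides with a product $O_i=O_i'\times\RR\omega_i$.
\end{itemize}
The gradient of $\tilde\theta_i$ lies in the span of $x$ and $\omega_i$, so it is tangent to $\partial O_i$. Fix a smooth radial $\psi$, equal to $0$ on $B_1$ and to $1$ outside $B_2$. Apply \eqref{Comm} with the cutoff $\psi(2\delta x)\tilde\theta_i$, and then Step 1. This gives an extension $U_i$ of $\tilde\theta_iv$ from $O_i$ with $\|U_i\|_{1,\delta}\lesssim\cQ_{1,\delta}(v)$. The function $\sum_i\psi(2\delta x)\theta_iU_i$ extends $v$, and \eqref{Mult} proves \eqref{Away}.

\emph{Step 4: summation.} Put $\cQ:=\cQ_{1,\eps}(u)$ and $\psi_j:=\psi(2^{-j}\cdot)$. With $2^n\leq1/\eps<2^{n+1}$, write
\[
u=(1-\psi_0)u+\sum_{0\leq j<n}v_j+\psi_nu,\qquad v_j:=(\psi_j-\psi_{j+1})u .
\]
By \eqref{Comm} and Lemma \ref{Mora},
\[
\cQ_{1,2^{-j}}(v_j)\lesssim e(2^{j+2})^{1/2}+2^j\|(\cL-1)u\|\lesssim(2^j\eps)^{1/2}\cQ .
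\]
Since $\|\cdot\|_{1,\eps}\leq(2^j\eps)^{-s/2}\|\cdot\|_{1,2^{-j}}$, estimate \eqref{Away} gives $\|v_j\|_{1,\eps;O}\lesssim(2^j\eps)^{(1-s)/2}\cQ$. These terms sum to $O(\cQ)$ because $s<1$. The term $\psi_nu$ is handled by \eqref{Comm} and \eqref{Away} with $\delta=2^{-n}$. Finally, reflection extends $(1-\psi_0)u$ to some $U$ with $\|U\|+\|\nabla U\|\lesssim e(2)^{1/2}\lesssim\eps^{1/2}\cQ$. Hence $\|U\|_{1,\eps}\lesssim\eps^{(1-s)/2}\cQ$.
\end{pf}

\begin{cor}\label{Ext}
Let $O=\Omega$ and $O_\dir$ be polyhedral. Then $\|u\|_{k^2,\eps;\Omega}\lesssim\cQ_{k^2,\eps}(u)$ for $k\leq\eps\leq k^2$ and $u\in\dom(\cL)$.
\end{cor}
\begin{pf}
Cover $\overline\Omega$ by finitely many balls in which $\Omega$ coincides with a model cone whose apex is the centre. Repeat Step 3, with $\tilde\theta_i$ radial about the centres and $\theta_i$ a partition of unity, and with Proposition \ref{Cone} in place of Step 1. After a dilation by $k$, the parameters become $E=1$ and $\eps/k^2\in[1/k,1]$. The derivatives of the cutoffs become $O(k^{-|\gamma|})$, so \eqref{Comm} and \eqref{Mult} apply.
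\end{pf}

\section{Concentration on the skeleton}\label{S5}

The partition will enter our estimates only through the free-space constant
\[
\vartheta:=\sup_{U}\frac{\|U\|_{\mL^2(\Sigma_4)}^2}{\|U\|_{k^2,k}^2}.
\]
Clearly $\vartheta\leq1$. A bump function of width $1/k$ centred on $\Sigma$ shows that $\vartheta\gtrsim k^{-s}\geq k^{-1}$.

\begin{defn}
Let $1/k\leq H\leq1$. Fix an integer $N_0$ and a bounded set $\mathcal F$ of $C^\infty$ functions on the closed unit ball of $\RR^{d-1}$. If $d=2$, a bounded set of Lipschitz functions is allowed. A \emph{patch} is the image of the graph of an element of $\mathcal F$ under a similarity of ratio $H$.

The partition is \emph{regular at scale $H$} if $\Sigma$ is covered by patches and each ball of radius $H$ meets at most $N_0$ of them. It is a \emph{grid of scale $H$} if $\Sigma$ is covered by $N_0$ families of parallel hyperplanes, each family being $H$-separated.
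\end{defn}

For such partitions, constants may also depend on $N_0$ and $\mathcal F$. Every fixed piecewise smooth partition is regular at scale $1$, and so is every fixed Lipschitz partition if $d=2$. Unions of cells of a quasi-uniform shape-regular simplicial mesh of width $H$ form a partition that is regular at scale $H$.

The first part of the next lemma is a rescaled form of the restriction estimate of \cite{BGT,Hu}, proved by the same method.

\begin{lem}\label{Theta}
For a partition regular at scale $H$, we have $\vartheta\lesssim(kH)^{-1/2}$. For a grid of scale $H$, we have $\vartheta\lesssim k^{-1/2}+(kH)^{-1}$.
\end{lem}
\begin{pf}
For regular partitions it suffices to prove that, for $\tau\geq1/H$,
\begin{equation}\label{Shell}
\|U\|_{\mL^2(\Sigma_4)}^2\lesssim(\tau/k)^{1/2}\|U\|^2\quad\text{if $\widehat U$ is supported in }\big||\xi|-k\big|\leq\tau .
\end{equation}
Indeed, split $\widehat U$ according to $1+||\xi|-k|\asymp2^j$, $j\geq0$, and apply \eqref{Shell} with $\tau\asymp2^j/H$. The weight is at least of order $2^{js}$ on the $j$-th piece, and $\sum_j2^{j/4-js/2}<\infty$.

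Estimate \eqref{Shell} is trivial for $\tau\geq k/2$, so let $\tau<k/2$. Let $\sigma$ be the sum of the surface measures of the patches. The hypothesis on $U$ is invariant under translations. Averaging over translations of length at most $5/k$ reduces \eqref{Shell} to $\|U\|^2_{\mL^2(\sigma)}\lesssim(\tau k)^{1/2}\|U\|^2$. Take $\phi\in C_c^\infty(B_1)$ with $\widehat\phi\geq0$, and $\widehat\phi\geq1$ on $B_2$. Put
\[
K(x):=\tau k^{d-1}\phi(\tau x)\int_{S^{d-1}}e^{ikx\cdot\omega}\,d\omega .
\]
Then $\widehat K\geq0$ everywhere and $\widehat K\gtrsim1$ on the shell. By the $TT^*$ argument, we need to bound the operator with kernel $K(x-y)$ on $\mL^2(\sigma)$ by $C(\tau k)^{1/2}$. This kernel is positive semidefinite and vanishes for $|x-y|\geq H$, so it is enough to treat one patch.

The part $|x-y|\lesssim1/k$ has norm $O(\tau)$. On a dyadic part $|x-y|\asymp r$, with $1/k\lesssim r\lesssim1/\tau$, the kernel is
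\[
\tau k^{d-1}(kr)^{-(d-1)/2}\sum_\pm e^{\pm ik|x-y|}b_\pm(x-y),\qquad|\partial^\gamma b_\pm|\lesssim r^{-|\gamma|}.
\]
Schur's test gives the bound $\tau(kr)^{(d-1)/2}$. If $d\geq3$, subdivide and rotate the patches so that their slopes are small, and rescale by $r$. The mixed Hessian of $|x-y|$ on the patch is then close to that of a hyperplane, which has rank $d-2$. Localize the direction of $x-y$, and freeze the coordinates of $x$ and $y$ along that direction. Hörmander's estimate for non-degenerate phases \cite[Chap.IX, \S1]{Stein} then gains $(kr)^{-(d-2)/2}$. In all cases the dyadic part has norm $O(\tau(kr)^{1/2})$, and summation gives $O((\tau k)^{1/2})$.

For a grid, consider one family $\{x_1=t_j\}$. If the spectrum of $g\in\mL^2(\RR)$ lies in an interval of length $\sqrt k$, we may modulate $g$ so that this interval is centred. Then
\[
\textstyle\sum_j|g(t_j)|^2\lesssim H^{-1}\|g\|^2+\|g\|\|g'\|\lesssim(H^{-1}+\sqrt k)\|g\|^2 .
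\]
Fix $\xi'\in\RR^{d-1}$, and split the $\xi_1$-axis into the sets
\[
n\sqrt k\leq\big||\xi_1|-(k^2-|\xi'|^2)_+^{1/2}\big|<(n+1)\sqrt k,\qquad n\geq0 .
\]
Each consists of at most four such intervals, on which $1+||\xi|^2-k^2|/k\geq1+n^2$. Since $\sum_n(1+n^2)^{-s}<\infty$, the Cauchy--Schwarz inequality and integration in $\xi'$ give
\[
\textstyle\sum_j\|U(t_j,\cdot)\|^2\lesssim(H^{-1}+\sqrt k)\|U\|^2_{k^2,k}.
\]
It remains to integrate over translations in $x_1$ of length at most $4/k$.
\end{pf}

\section{High frequency estimates}\label{S6}

\begin{prop}\label{Res}
Assume \eqref{Const} and $\alpha>0$, with $\Omega$ and $\Gamma_\dir$ polyhedral. Then $\|\one_3\mG\one_3\|\lesssim\vartheta\|\mG\|$. In the Robin case we also have $\|\one_3\mG\|\lesssim\vartheta^{1/2}\|\mG\|$.
\end{prop}
\begin{pf}
Let $\cL$ be the Laplacian in $\Omega$ with a polyhedral Dirichlet part. Let $\mP_0$ be its spectral projector on $|t-k^2|\leq k$, and $\mP_j$ the one on $2^{j-1}k<|t-k^2|\leq2^jk$. Then
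\begin{equation}\label{Cluster}
\|\one_4\mP_j\one_4\|=\|\one_4\mP_j\|^2\lesssim\vartheta\,2^{js}.
\end{equation}
For $2^j\leq k$ this follows from Corollary \ref{Ext} with $\eps=2^jk$, since $\|\cdot\|^2_{k^2,k}\leq2^{js}\|\cdot\|^2_{k^2,\eps}$. For $2^j>k$ it follows from $\vartheta\gtrsim k^{-s}$.

If $\eta=0$, then $\mG=(\cL-k^2)^{-1}$ with Dirichlet part $\Gamma_\dir$. By \eqref{Cluster} and \eqref{Gbound},
\[
\|\one_3\mG\one_3\|\lesssim\vartheta\|\mG\|+\vartheta\sum_{j\geq1}2^{js}(2^jk)^{-1}\lesssim\vartheta\|\mG\|.
\]

In the Robin case, let $\cL$ be the Dirichlet Laplacian. For $g=\one_3g$ with $\|g\|=1$, put $z:=(\cL-k^2-ik)^{-1}g$. Summing \eqref{Cluster} as above gives $\|\one_4z\|\lesssim\vartheta/k$. Testing the equation with $\overline z$, and using \eqref{Cacc}, we obtain
\[
k\|z\|+\|\nabla z\|\lesssim\vartheta^{1/2},\qquad\|z\|_{1,3}\lesssim\vartheta .
\]
Since $z\in\mH^1_0(\Omega)$ and $\Delta z\in\mL^2(\Omega)$, we have $\partial_nz\in\mL^2(\Gamma)$ and Rellich's identity holds; see \cite[Thm.4.24]{McLean} and \cite{MS}. For a smooth vector field $X$ with $X\cdot n\gtrsim1$ on $\Gamma$, it gives
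\[
\int_\Gamma(X\cdot n)|\partial_nz|^2=2\Re e\int_\Omega\Delta z\,X\cdot\nabla\overline z+O(\|\nabla z\|^2).
\]
Substitute $\Delta z=-k^2z-ikz-g$, and integrate the term $k^2X\cdot\nabla|z|^2$ by parts. This yields
\[
\|\partial_nz\|^2_{\mL^2(\Gamma)}\lesssim\|\nabla z\|^2+k^2\|z\|^2+\|z\|_{1,3}\lesssim\vartheta .
\]
Now let $u=\mG f$. Green's formula and the imaginary part of $a(u,\overline u)$ give
\[
\int_\Omega ug=\int_\Omega fz-ik\int_\Omega uz-\int_\Gamma u\,\partial_nz,\qquad k\|u\|_{\mL^2(\Gamma)}^2\leq\Big|\int_\Omega f\overline u\Big| .
\]
For general $f$ we deduce $\|\one_3u\|\lesssim\vartheta^{1/2}(k^{-1}\|f\|+\|u\|)$. By \eqref{Gbound} and transposition, $\|\mG\one_3\|=\|\one_3\mG\|\lesssim\vartheta^{1/2}\|\mG\|$. For $f=\one_3f$ the same two relations now give
\[
\|\one_3u\|\lesssim(\vartheta/k)\|f\|+\vartheta\|\mG\|\|f\|+(\vartheta/k)^{1/2}\|f\|^{1/2}\|\one_3u\|^{1/2}.
\]
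Young's inequality and \eqref{Gbound} complete the proof.
\end{pf}

\begin{thm}\label{Main}
Assume \eqref{Const}, with $\Omega$ and $\Gamma_\dir$ polyhedral. For every $k\geq1$ and every partition,
\[
\beta\gtrsim\alpha/\vartheta,\qquad\nu\gtrsim(\alpha/\vartheta)^2 .
\]
In particular:
\begin{itemize}
\item[i)] if the partition is regular at scale $H$, then $\beta\gtrsim\sqrt{kH}\,\alpha$ and $\nu\gtrsim kH\alpha^2$;
\item[ii)] if it is a grid of scale $H$, then $\beta\gtrsim\min(\sqrt k,kH)\,\alpha$ and $\nu\gtrsim\min(k,k^2H^2)\,\alpha^2$.
\end{itemize}
\end{thm}
\begin{pf}
We may assume $\alpha>0$. Corollary \ref{Cut}, Proposition \ref{Res} and \eqref{Gbound} give $\beta^{-1}\lesssim1+\vartheta/\alpha$. Moreover $\alpha\lesssim1/k\lesssim\vartheta$ by \eqref{Gbound}. Lemmas \ref{Quot} and \ref{Theta} give the rest.
\end{pf}

In the Robin case, the dissipation $\cD$ controls the Cauchy data on $\Gamma$. Coercivity can then be obtained from free-space estimates alone.

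\begin{thm}\label{RobinThm}
Assume \eqref{Const} with the Robin condition, in any bounded Lipschitz domain. Then $\nu\gtrsim(k\vartheta)^{-2}$. In particular $\nu\gtrsim H/k$ for partitions regular at scale $H$, and $\nu\gtrsim\min(k^{-1},H^2)$ for grids of scale $H$.
\end{thm}
\begin{pf}
Let $g=\one_3g$ with $\|g\|=1$, extended by zero, and let $z_1:=(-\Delta-k^2-ik)^{-1}g$ in $\RR^d$. By duality, the definition of $\vartheta$ gives
\[
\int\big(1+\big||\xi|^2-k^2\big|/k\big)^{-s}|\widehat g|^2\leq\vartheta .
\]
Since $s\leq1$, it follows that $\|z_1\|_{k^2,k}\lesssim\vartheta^{1/2}/k$.

Fix $\chi\in C_c^\infty(\RR^d)$ equal to $1$ within distance $5$ of $\Omega$. Let $\mG_0$ be the outgoing free resolvent at $k^2$. It is bounded from compactly supported $\mL^2$ data to $\mH^1$ of any ball, uniformly for $k\geq1$ in our weighted norm \cite[App.A]{Agmon}. Hence $z_2:=-ik\chi\mG_0(\chi z_1)$ satisfies
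\[
\|z_2\|_{k^2,k}\lesssim\|z_2\|+k^{-1}\|(\Delta+k^2)z_2\|\lesssim\|z_1\|.
\]
So $z:=z_1+z_2$ solves $-\Delta z-k^2z=g$ where $\chi=1$, and $\|z\|_{\mL^2(\Sigma_4)}\lesssim\vartheta/k$. Interior $\mH^2$ estimates on balls of radius $1/k$, followed by the trace inequality, give
\[
\|z\|_{1,2}+k^{-1/2}\|\partial_nz-ikz\|_{\mL^2(\Gamma)}\lesssim\vartheta .
\]
For $\bu\in\mbU$ and $w$ as in Lemma \ref{Loc}, we thus have
\[
\Big|\int_\Omega wg\Big|=\Big|a(w,z)-\int_\Gamma w(\partial_nz-ikz)\Big|\lesssim\vartheta(\cJ+\cD^{1/2}).
\]
Therefore $\cN\lesssim k\vartheta(\cJ+\cD^{1/2})$, and Lemmas \ref{Quot} and \ref{Theta} conclude.
\end{pf}

By the proof of Lemma \ref{Quot}, the Richardson iteration with damping $1/2$ multiplies the squared error by at most $1-\nu/2$ at each step. For the Robin problem with a fixed regular partition, $O(k)$ steps therefore halve the error, where \eqref{Old} guarantees $O(k^2)$.

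\section{Optimality for the Robin problem}\label{S7}

We return to \cite[Ex.9.4]{C23}: $\Omega$ is a convex polyhedron, $d\in\{2,3\}$, and \eqref{Const} holds with the Robin condition. In this case $\alpha\gtrsim1/k$ by \cite{Melenk,CF}, so $\alpha\asymp\|\mG\|\asymp1/k$ by \eqref{Gbound}.

\begin{thm}\label{Sharp}
In this setting the following holds for $k\geq2$.
\begin{itemize}
\item[i)] For a fixed regular partition whose skeleton contains a flat piece inside $\Omega$, with constants depending on the partition,
\[
\beta\asymp k^{-1/2},\qquad k^{-1}\lesssim\nu\lesssim k^{-1}\log k .
\]
\item[ii)] For the unit cube divided into $n^d$ cubes of side $H=1/n$, with $2\leq n\leq k$,
\[
\beta\asymp\min(k^{-1/2},H),\qquad\text{and, if }d=3,\quad\nu\asymp\min(k^{-1},H^2).
\]
If $d=2$, the estimate of $\nu$ holds up to a factor $\log k$ in the upper bound.
\end{itemize}
\end{thm}
\begin{pf}
The lower bounds follow from Theorem \ref{Main}. For the upper bounds we may take $k$ large, since $\beta,\nu\leq2$.

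Let $v$ be smooth up to the boundary of each subdomain and vanish near $\Gamma$. Put $f:=-(\Delta+k^2)v$ in each $\Omega_j$, and
\[
\bv:=(0,0,v|_{\Omega_1},\dots,v|_{\Omega_\mJ}),\qquad\bu:=\bv-\mR(\mG f,0).
\]
By Green's formula, $\bu\in\mbU$, and $\mA\bu$ acts on $\mbX$ as the jump $[\partial_nv]$ across $\Sigma$. In both settings $k\|\varphi\|^2_{\mL^2(\partial\Omega_j)}\lesssim\|\varphi\|^2_{\mH^1(\Omega_j)}$ uniformly. Proposition \ref{Res} and \eqref{Cacc} give $\|\mB\mR(\mG f,0)\|_\mT\lesssim\|\mG f\|_{1,2}\lesssim\vartheta^{1/2}\|f\|$. Hence, with constants $c,C>0$,
\begin{equation}\label{Test}
\begin{gathered}
\cJ^2\lesssim\dist(\bv,\mbX)^2+k^{-1}\|[\partial_nv]\|^2_{\mL^2(\Sigma)},\qquad\cD\leq\|f\|\|\mG f\|\lesssim k^{-1}\|f\|^2,\\
\cN^2\geq ck\textstyle\sum_j\|v\|^2_{\mL^2(\partial\Omega_j)}-C\vartheta\|f\|^2 .
\end{gathered}
\end{equation}

Choose coordinates and a fixed $\rho\leq1$ such that $[-2\rho,2\rho]^d\subset\Omega$, and such that the section $x_2=0$ of this cube lies in $\Sigma$. In case ii), place the origin at a vertex of the grid at distance at least $1/3$ from $\Gamma$. Let $\phi(x):=\prod_i\phi_0(x_i)$, where $\phi_0\in C_c^\infty(-2\rho,2\rho)$ equals $1$ on $[-\rho,\rho]$. In the first three constructions below, $v$ is continuous, so $\bv\in\mbX$.

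\emph{(a) $\beta\lesssim k^{-1/2}$ in case i), and in case ii) for $H\geq k^{-1/2}$.} Here $\vartheta\lesssim k^{-1/2}$. For a fixed $\Lambda\geq1$ and $k\geq\Lambda$, take
\[
v:=\phi(x)\,e^{i(k+\Lambda)x_1-m|x_2|},\qquad m^2:=(k+\Lambda)^2-k^2\asymp k\Lambda .
\]
Then $\|f\|^2\lesssim k^2/m$, so $\vartheta\|f\|^2\lesssim k\Lambda^{-1/2}$. If $\Lambda$ is large enough, \eqref{Test} gives $\cN^2\gtrsim k$ and $\cJ^2\lesssim m^2/k\lesssim\Lambda$.

\emph{(b) $\nu\lesssim k^{-1}\log k$ in both cases.} Let $\Lambda:=4\rho^{-2}\log k$ and
\[
v:=\phi(x)e^{ikx_1}W(x_1,\sqrt k\,x_2),\qquad W(t,y):=\int_\Lambda^{3\Lambda}e^{-(\tau-2\Lambda)^2/\Lambda}\,e^{i\tau t-|y|\sqrt{2\tau}}\,d\tau .
\]
For $y\neq0$ we have $2i\partial_tW+\partial_y^2W=0$. The functions $W$, $\partial_tW$, $\partial_t^2W$ and $\partial_yW$ are $O(\Lambda^3e^{-|y|})$. For $|t|\geq\rho$, move the contour to $\Im m\,\tau=\mathrm{sgn}(t)\rho\Lambda/2$. This gains a factor $e^{-\rho^2\Lambda/4}=1/k$, also on the two vertical sides. The factor absorbs the term $2ik(\partial_1\phi)W$ of $f$, so $\|f\|\lesssim\Lambda^3k^{-1/4}\lesssim1$.

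Next, $|W(t,0)|\gtrsim\Lambda^{1/2}$ for $|t|\leq\Lambda^{-1/2}$. Plancherel's theorem gives $\|\partial_yW(\cdot,0^\pm)\|^2\lesssim\Lambda^{3/2}$. Hence $\cN^2\gtrsim k\Lambda^{1/2}$ and $\cJ^2+\cD\lesssim\Lambda^{3/2}$.

\emph{(c) $\nu\lesssim k^{-1}$ in case ii) for $d=3$.} Take $h\in C_c^\infty(-\rho,\rho)$ with $h(0)\neq0$, and put
\[
W(t,y):=\frac1{2\pi}\int_{\Im m\,\tau=1}\Big(\int h(t')e^{i\tau t'}dt'\Big)e^{-i\tau t+i|y|\sqrt{2\tau}}\,d\tau,\qquad\Im m\sqrt{2\tau}>0 .
\]
Again $2i\partial_tW+\partial_y^2W=0$ for $y\neq0$, and $W(t,0)=h(t)$. Letting $\Im m\,\tau\to+\infty$ shows that $W=0$ for $t\leq-\rho$. On the contour we have $\Im m\sqrt{2\tau}\gtrsim|\tau|^{-1/2}$. So $W$ and its derivatives decay faster than any power of $|y|$, uniformly for bounded $t$. Take
\[
v:=\phi(x)\,e^{ikx_1}\,W(x_1,\sqrt k\,x_2)\,\overline{W(-x_1,\sqrt k\,x_3)} .
\]
This is a beam along an edge of the grid, emitted by one plane and absorbed by the other. The product $Z$ of the last two factors vanishes for $|x_1|\geq\rho$. Off the two planes it solves $2ik\partial_1Z+\partial_2^2Z+\partial_3^2Z=0$. Thus $f=-\phi e^{ikx_1}\partial_1^2Z$ up to terms of order $k^{-\infty}$, and $\|f\|^2\lesssim1/k$. Moreover
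\[
\|v\|^2_{\mL^2(\{x_2=0\})}\gtrsim k^{-1/2},\qquad\|[\partial_nv]\|^2_{\mL^2(\Sigma)}\lesssim k^{1/2}.
\]
By \eqref{Test}, $\cN^2\gtrsim k^{1/2}$ and $\cJ^2+\cD\lesssim k^{-1/2}$.

\emph{(d) $\beta\lesssim H$ and $\nu\lesssim H^2$ in case ii) for $H\leq k^{-1/2}$.} On $\Omega_j$ take $v:=\phi(c_j,x_2,\dots,x_d)e^{ikx_1}$, where $c_j$ is the first coordinate of the centre of $\Omega_j$. Then $\|f\|\lesssim1$ and $[\partial_nv]=O(kH)$. In each subdomain, $v-\phi e^{ikx_1}$ is $O(H)$ and its gradient is $O(kH)$. Subtracting $\chi_1(v-\phi e^{ikx_1})$ from $v$ removes all jumps of $v$. Since $|\Sigma_2|\lesssim(kH)^{-1}$, we get $\dist(\bv,\mbX)^2\lesssim kH$. The area of $\Sigma$ is of order $1/H$, so \eqref{Test} gives $\cJ^2+\cD\lesssim kH$ and $\cN^2\gtrsim k/H$.

In each case Lemma \ref{Quot} gives the stated bound.
\end{pf}

For $H\asymp1/k$, part ii) gives $\beta\asymp k^{-1}$ and $\nu\asymp k^{-2}$. The orders found in \cite{C23} are thus the best ones that hold uniformly over all partitions. On the cube they are attained only when the subdomains have the size of a wavelength.

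\end{document}
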